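\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\spctim}{\mathbb R^{d+1}}
\newcommand{\del}{\partial}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Governing Equations for CTRW Limits]{An Elementary Proof of the
Fokker--Planck and Kolmogorov Backward Equations for Continuous Time Random
Walk Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Baeumer and Straka that the law of a
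Continuous Time Random Walk (CTRW) limit is the unique solution of a
Fokker--Planck equation for measures. The Markov property at deterministic
times takes the place of the semimartingale theory behind the known proof.
The backward equation follows from the same calculation. Two examples clarify
the role of the transience assumption.
\end{abstract}
\maketitle

\section{Introduction}

A continuous time random walk (CTRW) alternates between random periods of rest
and random displacements. With heavy tails in either, it is a standard model of
anomalous diffusion; see \citet{MK00} and, for a recent account, \citet{BT26}.
Its scaling limit $X_t$ is read off from a Markov process $(A_r,D_r)$ in
space-time: it is the position of $A$ just before the clock $D$ passes the
level $t$ \citep{SH11}.

\citet[Th~5.2]{BS17} showed that the law of $X$ is the unique solution of a
Fokker--Planck equation (FPE). Their theorem allows coupled jumps and waiting
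times, allows the coefficients to vary in space and time, and requires no
densities. Like its companion, the Kolmogorov backward equation, it rests on
the factorisation
\begin{equation}\label{eq:factor}
P=U\Psi ,
\end{equation}
where $P$ is the mean occupation kernel of $(X_t,t)$, $U$ is that of
$(A_r,D_r)$, and $\Psi$ is an explicit operator built from the drift and the
jumps of the clock. Earlier derivations of governing equations include the
following:
\begin{itemize}
\item
Transform methods \citep{BM01,BMS04}, for coefficients which do not depend on
time.
\item
Calculations with densities \citep{Kol09}, which must exist and be
differentiable.
\item
Arguments by the compensation formula \citep{HLS10,MS14,NN16}.
\end{itemize}
The known proof of \eqref{eq:factor} is of the third kind. It integrates a
formula of \citet[Th~2.3]{MS14}, who distinguish two ways in which $D$ can pass
a level. Passage by a jump is handled through quasi-left-continuity and the
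compensator of the jump measure. Continuous passage is handled by computing the
continuous part of $D$ from the semimartingale characteristics. That step is
stated under a density assumption, which \citet{BS17} remove by going back into
its proof.

The aim of this paper is to show that none of this is needed. Observed at the
times $k/n$, the process $(A_r,D_r)$ itself defines a CTRW. For that CTRW the
analogue of \eqref{eq:factor} is Dynkin's formula, summed over $k$, and
dominated convergence then gives \eqref{eq:factor}. The whole calculation is
the display \eqref{eq:key} below. It makes no distinction between the two kinds
of passage, and it uses neither stochastic calculus nor the strong Markov
property.

Some comments on sources and scope are in order:
\begin{itemize}
\item
The equations, and the plan of deducing them from \eqref{eq:factor}, are due to
\citet{BS17}. Summing conditional increments along a grid is a classical way to
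find a compensator \citep{Rao69}. In the CTRW context, \citet{Kol09} splits
according to the grid cell containing the passage time, in order to prove a
limit theorem in the presence of densities.
\item
The FPE is proved under the hypotheses of \citet{BS17}, with nothing added.
Their backward equation is set in a framework where $U$ acts on a space of
functions vanishing at infinity, and we prove it in that framework. For $U$ to
act there, their transience assumption has to be read locally uniformly in
time. We show that under the pointwise reading the backward equation survives
in integrated form, but can fail as stated.
\item
Like \citet{BS17}, we study the law of $X_t$ integrated over $t$. We do not
recover the finer fixed-time laws of \citet{MS14}. For equations satisfied by
the expectation of $f(X_t)$ at fixed times, see \citet{ASTT24} and
\citet{BT25}.
\end{itemize}

\paragraph{Outline:}
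Section~\ref{sec:limits} states the assumptions and proves \eqref{eq:factor}.
Section~\ref{sec:banach} sets up the function spaces for the backward equation
(Section~\ref{sec:backward}) and the FPE (Section~\ref{sec:forward}). The
examples in Section~\ref{sec:examples} are not used in the proofs.

\section{CTRW limits and their laws}\label{sec:limits}

We work in the setting of \citet{BS17}. Let $Z_r=(A_r,D_r)$ be a Feller process
with c\`adl\`ag paths in $\Rd\times\R$, with law $\pr^{x,s}$ when started at
$(x,s)$, and suppose that $D$ is a.s.\ strictly increasing and unbounded. Put
$E(t)=\inf\{r:D_r>t\}$. Then $E$ is continuous, and
\begin{equation}\label{eq:inverse}
E(t)\le r\iff t\le D_r .
\end{equation}
The CTRW limit $X_t$, $t>s$, is the right-continuous version of
$t\mapsto A_{E(t)-}$. On each path the two differ for at most countably
many $t$.

Let $T_r\phi(x,s)=\ex^{x,s}[\phi(Z_r)]$, and let $\cA$ be the generator of this
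semigroup on $C_0(\spctim)$. Its domain is assumed to contain $C_0^2(\spctim)$,
the $C^2$ functions which vanish at infinity along with their first and second
derivatives. On these functions $\cA$ is assumed to equal
\begin{multline*}
\cA_0\phi(x,s)=b^i(x,s)\del_{x_i}\phi(x,s)+\gamma(x,s)\del_s\phi(x,s)
+\tfrac12a^{ij}(x,s)\del_{x_i}\del_{x_j}\phi(x,s)\\
+\int\bigl[\phi(x+z,s+w)-\phi(x,s)-z^i\1(\|z\|<1)\del_{x_i}\phi(x,s)\bigr]
K(x,s;dz,dw),
\end{multline*}
with summation over repeated indices. Here $a^{ij}$, $b^i$ and $\gamma\ge0$ are
bounded and continuous. Each $K(x,s;\cdot)$ is a measure on
$\Rd\times[0,\infty)$ which integrates $1\wedge(\|z\|^2+w)$. The integral of a
bounded Borel function vanishing near the origin against $K(x,s;\cdot)$ is
bounded and continuous in $(x,s)$.

For $v>0$ write $H(x,s;v)=K(x,s;\Rd\times(v,\infty))$. The three kernels in
\eqref{eq:factor} are
\begin{align*}
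Ph(x,s)&=\ex^{x,s}\int_s^\infty h(X_t,t)\,dt,\qquad
Uh(x,s)=\ex^{x,s}\int_0^\infty h(Z_r)\,dr,\\
\Psi h(x,s)&=\gamma(x,s)h(x,s)+\int_0^\infty h(x,s+v)H(x,s;v)\,dv .
\end{align*}
The two remaining assumptions are:
\begin{description}
\item[Uniform integrability]
$\bar H(v):=\sup_{x,s}H(x,s;v)$ is integrable on $(0,1)$.
\item[Transience]
Whenever $f\in C_0(\spctim)$ is supported in a half-space
$\Rd\times(-\infty,B]$, the function $Uf$ is finite and continuous, and
$Uf(\cdot,s)\in C_0(\Rd)$ for each $s$.
\end{description}

We use three basic facts about the generator $\cA$ of a strongly continuous
contraction semigroup \citep[Ch~1, Prop~1.5 and Cor~1.6]{EK86}. The operator
$\cA$ is closed; for $\phi\in\Dom(\cA)$,
\begin{equation}\label{eq:dynkin}
T_r\phi-\phi=\int_0^rT_u\cA\phi\,du
\end{equation}
(Dynkin's formula); and for every $\phi$ in the Banach space,
\begin{equation}\label{eq:average}
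\int_0^rT_u\phi\,du\in\Dom(\cA),\qquad \cA\int_0^rT_u\phi\,du=T_r\phi-\phi .
\end{equation}
We shall apply \eqref{eq:dynkin} to a function of time alone. Such a function
does not vanish at infinity, so a routine cut-off is needed (compare
\citealp{Sch98}).

\begin{lemma}\label{lem:dynkin}
If $\phi\in C_b^2(\spctim)$, then $\cA_0\phi$ is bounded and \eqref{eq:dynkin}
holds pointwise, with $\cA_0$ in place of $\cA$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\spctim)$ with $0\le\chi\le1$ and $\chi=1$ on the
unit ball, and let $\phi_n=\chi(\cdot/n)\phi$. This sequence is bounded in
$C_0^2$. By the closed graph theorem $\cA:C_0^2\to C_0$ is bounded, so the
functions $\cA_0\phi_n$ are uniformly bounded. At a point $p$ with $\|p\|<n$,
\[
|\cA_0\phi(p)-\cA_0\phi_n(p)|
\le\|\phi\|_\infty\,K\bigl(p;\{q:\|q\|\ge n-\|p\|\}\bigr),
\]
which tends to $0$. Apply \eqref{eq:dynkin} to $\phi_n$ and use bounded
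convergence.
\end{proof}

The next theorem is the main step. Its proof uses neither uniform integrability
nor transience.

\begin{theorem}\label{th:law}
For every Borel function $h\ge0$ on $\spctim$ we have $Ph=U\Psi h$.
\end{theorem}

\begin{proof}
Let first $h(y,t)=f(y)g(t)$ with non-negative $f\in C_b(\Rd)$ and
$g\in C_c^\infty(\R)$, and put $G(t)=-\int_t^\infty g(v)\,dv$. We regard $f$,
$g$ and $G$ as functions on $\spctim$. By Tonelli's theorem,
\begin{equation}\label{eq:AG}
\cA_0G(y,t)=\gamma(y,t)g(t)+\int K(y,t;dz,dw)\int_0^wg(t+v)\,dv=\Psi g(y,t).
\end{equation}

Fix $n$, let $r_k=k/n$, and write $[r]_n=r_k$ for $r_k<r\le r_{k+1}$. By
\eqref{eq:inverse}, $[E(t)]_n=r_k$ exactly when
$t\in(D_{r_k},D_{r_{k+1}}]$, and these intervals partition $(s,\infty)$.
Therefore
\begin{equation}\label{eq:key}
\begin{split}
\ex^{x,s}\int_s^\infty f\bigl(A_{[E(t)]_n}\bigr)g(t)\,dt
&=\sum_{k\ge0}\ex^{x,s}\Bigl[f(A_{r_k})
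  \bigl(G(D_{r_{k+1}})-G(D_{r_k})\bigr)\Bigr]\\
&=\ex^{x,s}\int_0^\infty f\bigl(A_{[r]_n}\bigr)\,\Psi g(Z_r)\,dr .
\end{split}
\end{equation}
The second equality is the Markov property at time $r_k$, together with the
identity $T_{1/n}G-G=\int_0^{1/n}T_u\Psi g\,du$ given by
Lemma~\ref{lem:dynkin} and \eqref{eq:AG}. All terms are non-negative, so sums
and integrals may be interchanged.

The choice $f=1$ shows that $U\Psi g(x,s)=\int_s^\infty g(t)\,dt<\infty$. For
general $f$, dominated convergence thus applies at both ends of
\eqref{eq:key}. For every $r>0$ we have $[r]_n<r$ and $[r]_n\to r$, so that
$A_{[r]_n}\to A_{r-}$. Hence
\[
\ex^{x,s}\int_s^\infty f(A_{E(t)-})g(t)\,dt
=\ex^{x,s}\int_0^\infty f(A_{r-})\,\Psi g(Z_r)\,dr .
\]
Outside countable sets of $t$ and $r$ we have $A_{E(t)-}=X_t$ and
$A_{r-}=A_r$. Since $f\,\Psi g=\Psi h$, this says that
$Ph(x,s)=U\Psi h(x,s)$.

The measures $P(x,s;\cdot)$ and $U\Psi(x,s;\cdot)$ are thus locally finite and
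agree on all such products. By monotone approximation they agree on bounded
open boxes, and so they are equal.
\end{proof}

\section{The function spaces}\label{sec:banach}

Fix $a<b$ and let $S=\Rd\times[a,b)$. The space $C_0(S)$ is the closure of
$C_c(S)$ in the sup norm. Its dual is the space $\mathcal M(S)$ of finite
signed Borel measures, and we write $\langle\nu,\phi\rangle=\int\phi\,d\nu$.
Functions on $S$ are set equal to $0$ at times $t\ge b$. The kernels $T_r$,
$U$, $P$ and $\Psi$ never move mass backward in time, so they restrict to
kernels on $S$.

Every $\phi\in C_0(S)$ extends to an element of $C_0(\spctim)$ which vanishes
for $t\ge b$, and $T_r$ preserves this class. Hence $(T_r)$ is a strongly
continuous contraction semigroup on $C_0(S)$. From now on $\cA$ denotes its
generator on this space. As $D$ is unbounded,
\begin{equation}\label{eq:decay}
T_r\phi\to0\quad\text{boundedly and pointwise as }r\to\infty
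\end{equation}
for every bounded Borel function $\phi$ on $S$.

The function $H(\cdot\,;v)$ is continuous and at most $\bar H(v)$, which is
non-increasing and hence integrable on $(0,b-a)$. By dominated convergence
$\Psi$ maps $C_0(S)$ into itself, with norm at most
$\|\gamma\|_\infty+\int_0^{b-a}\bar H(v)\,dv$. The kernel $P$ has mass at most
$b-a$ on $S$, so Theorem~\ref{th:law} extends by linearity to all
$h\in C_0(S)$.

Transience will be used only through the bound
\begin{equation}\label{eq:finite}
\sup_{x\in\Rd}U\1_S(x,s)<\infty\qquad\text{for each }s\in[a,b).
\end{equation}
If this failed, there would be points $x_n$ and functions $f_n\in C_c(\spctim)$
vanishing for $t\ge b$, with $0\le f_n\le1$ and $Uf_n(x_n,s)\ge4^n$. Then
$Uf(\cdot,s)$ would be unbounded for $f=\sum_n2^{-n}f_n$, contrary to
transience.

By \eqref{eq:decay} and \eqref{eq:finite} we may let $r\to\infty$ in
\eqref{eq:dynkin}. This gives, pointwise on $S$,
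\begin{equation}\label{eq:UA}
U\cA\phi=-\phi,\qquad\phi\in\Dom(\cA).
\end{equation}

\section{The Kolmogorov backward equation}\label{sec:backward}

\begin{theorem}[Backward equation; {\citealp[Th~4.1]{BS17}}]
\label{th:backward}
Suppose that $U$ maps $C_0(S)$ into itself, and let $h\in C_0(S)$. Then the
equation
\[
-\cA v=\Psi h
\]
has exactly one solution $v\in\Dom(\cA)$, namely $v=Ph$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:law}, the function $v=Ph$ equals
$U\Psi h=\int_0^\infty T_u\Psi h\,du$. Hence $v\in C_0(S)$, and
\begin{equation}\label{eq:mild}
v-T_rv=\int_0^rT_u\Psi h\,du,\qquad r>0 .
\end{equation}
Dividing by $r$ and letting $r\to0$ gives $v\in\Dom(\cA)$ and $-\cA v=\Psi h$.
Conversely, by \eqref{eq:UA} any solution satisfies $v=-U\cA v=U\Psi h=Ph$.
\end{proof}

\begin{remark}\label{rem:reading}
That $U$ acts on $C_0(S)$ is part of the framework of \citet[Sec~3]{BS17}. It
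follows at once from transience if the decay of $Uf(x,s)$ as $\|x\|\to\infty$
is understood to be locally uniform in $s$. The proof above uses it only to
know that $Ph\in C_0(S)$, a condition which is plainly necessary as well.
Without it, $Ph$ still solves \eqref{eq:mild}, and by \eqref{eq:decay} it is
the only bounded Borel solution. Section~\ref{ex:trap} shows that $Ph$ may then
lie outside $C_0(S)$.
\end{remark}

\section{The Fokker--Planck equation}\label{sec:forward}

Here only the assumptions of Section~\ref{sec:limits} are in force. Let
$\Psi^*$ and $\cA^*$ be the adjoints of $\Psi$ and $\cA$ on $\mathcal M(S)$.
Thus $\nu\in\Dom(\cA^*)$ and $\cA^*\nu=\rho$ mean that
$\langle\nu,\cA\phi\rangle=\langle\rho,\phi\rangle$ for all
$\phi\in\Dom(\cA)$. For an initial condition $m=\mu\otimes\delta_s$, the law of
the CTRW limit is described by the measure
\[
P^*m(dy,dt)=\1(t>s)\int_{\Rd}\mu(dx)\,\pr^{x,s}(X_t\in dy)\,dt
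\]
on $S$, which satisfies $\langle P^*m,\phi\rangle=\langle m,P\phi\rangle$.

\begin{theorem}[Fokker--Planck equation; {\citealp[Th~5.2]{BS17}}]
\label{th:forward}
Let $m=\mu\otimes\delta_s$ with $\mu\in\mathcal M(\Rd)$ and $a<s<b$. There is
exactly one $\nu\in\Dom(\cA^*)$ with $\cA^*\nu=-m$, and it satisfies
$\Psi^*\nu=P^*m$. In particular, if $\Psi^*$ is one-to-one, then $v=P^*m$ is
the unique solution in $\mathcal M(S)$ of
\begin{equation}\label{eq:FPE}
\cA^*(\Psi^*)^{-1}v=-m .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:finite}, $\nu=\int\mu(dx)\,U(x,s;\cdot)$ is a finite signed
measure on $S$. By \eqref{eq:UA} and Theorem~\ref{th:law},
\begin{align*}
\langle\nu,\cA\phi\rangle&=\langle m,U\cA\phi\rangle=-\langle m,\phi\rangle,
&&\phi\in\Dom(\cA),\\
\langle\nu,\Psi\phi\rangle&=\langle m,U\Psi\phi\rangle=\langle m,P\phi\rangle,
&&\phi\in C_0(S).
\end{align*}
These lines say that $\cA^*\nu=-m$ and $\Psi^*\nu=P^*m$.

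Suppose that $\cA^*\eta=0$. Then \eqref{eq:average} gives
$\langle\eta,\phi\rangle=\langle\eta,T_r\phi\rangle$ for all $\phi\in C_0(S)$
and $r>0$. The right-hand side tends to $0$ by \eqref{eq:decay}, so $\eta=0$
and $\nu$ is unique. Finally, \eqref{eq:FPE} means that $v=\Psi^*\nu'$ for some
$\nu'$ with $\cA^*\nu'=-m$. This holds if and only if $v=\Psi^*\nu=P^*m$.
\end{proof}

\subsection*{The uncoupled case}
If $K$ charges only the sets $\{z=0\}$ and $\{w=0\}$, then
$\cA_0=\Psi\del_t+\mathcal L$, where $\mathcal L$ collects the spatial terms.
Testing $\cA^*\nu=-m$ against $\phi\in C_c^\infty(\Rd\times(a,b))$ turns
\eqref{eq:FPE} into the familiar distributional equation
\[
\del_tv=\mathcal L^*(\Psi^*)^{-1}v+m .
\]
\citet[Sec~5]{BS17} note this form of $\cA_0$ after proving their theorem.
Identity \eqref{eq:AG} is the same observation for functions of time alone,
where it holds whatever the coupling.

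\subsection*{The overshooting limit}
\citet[Th~2.2]{BS17} also record a formula for the process $Y_t=A_{E(t)}$,
namely $\ex^{x,s}\int_s^\infty h(Y_t,t)\,dt=U\Upsilon h(x,s)$ with
\[
\Upsilon h(x,s)=\gamma(x,s)h(x,s)+\int K(x,s;dz,dw)\int_0^wh(x+z,s+v)\,dv .
\]
It plays no part in the equations, but it follows from our calculation on
using right endpoints. Take $h=fg$ and $G$ as in the proof of
Theorem~\ref{th:law}, with $f\in C_c^\infty(\Rd)$, and choose $a<s<b$ with
$G=0$ on $[b,\infty)$. Replace $f(A_{r_k})$ by $f(A_{r_{k+1}})$ in the sum in
\eqref{eq:key}. The Markov property and Lemma~\ref{lem:dynkin}, applied to $fG$
and to $f$, give
\[
\ex^{x,s}\int_s^\infty f\bigl(A_{[E(t)]_n+1/n}\bigr)g(t)\,dt
=\ex^{x,s}\int_0^\infty
\bigl[\cA_0(fG)(Z_r)-G(D_{[r]_n})\cA_0f(Z_r)\bigr]\,dr .
\]
The last integrand is bounded uniformly in $n$ and vanishes for $r>E(b)+1$,
and $\ex^{x,s}[E(b)]=U\1_S(x,s)<\infty$. This justifies both the summation over
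$k$ and the limit $n\to\infty$. Since $\cA_0(fG)-G\cA_0f=\Upsilon h$, the
formula follows for these products, and as before for all Borel $h\ge0$.

\section{Transience: Examples}\label{sec:examples}

\subsection{Clocks with a minimal speed}

In place of transience, suppose that
\[
\gamma(x,s)+\int_0^1H(x,s;v)\,dv\ge c>0\qquad\text{for all }(x,s).
\]
This holds with $c=1$ if $H(x,s;v)=v^{-\beta(x)}/\Gamma(1-\beta(x))$ and
$0<\beta(x)<1$, as in the subdiffusion, variable order and L\'evy walk models
of \citet[Sec~6]{BS17}. For $g(t)=\1(a\le t\le b+1)$ we have
$\Psi g\ge c\1_S$, so on $S$ Theorem~\ref{th:law} gives
\[
c\,U\1_S\le U\Psi g=Pg\le b+1-a .
\]
As $r\,T_r\1_S\le U\1_S$ on $S$, the norm of $T_r$ on $C_0(S)$ is eventually
less than $1$, and hence decays exponentially. Thus $U=\int_0^\infty T_r\,dr$
is a bounded operator on $C_0(S)$ for all $a<b$. Both transience and the
hypothesis of Theorem~\ref{th:backward} are therefore automatic.

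\subsection{Thin traps at infinity}\label{ex:trap}

We now show that the assumptions of Section~\ref{sec:limits}, with transience
read for each $s$ separately, do not force $Ph\in C_0(S)$. Let $d=1$ and
$\eps=\eps(x)=1/(1+|x|)$. Let $\theta:\R\to[0,1]$ be continuous, equal to $0$
on $[2,3]$ and to $1$ outside $(1,4)$. Consider
\begin{multline*}
\cA_0\phi(x,s)=\eps^2\del_s\phi(x,s)
+\theta(s/\eps)\,[\phi(x,s+1)-\phi(x,s)]\\
+\eps\int_0^1[\phi(y,s)-\phi(x,s)]\,dy .
\end{multline*}
The first term generates a flow, and the two jump terms are bounded operators
on $C_0(\R^2)$. We obtain a piecewise deterministic Feller process whose
coefficients are as in Section~\ref{sec:limits}, with $H\le1$. The position
stays at $x$ until an exponential time $\sigma$ of rate $\eps$, and lies in
$[0,1]$ from then on. The clock has drift $\eps^2$ before $\sigma$ and drift at
least $1/4$ afterwards. We construct its unit jumps by thinning a Poisson
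process of rate $1$.

To check transience, let $f\in C_0(\R^2)$ vanish for $t\ge B$, and let
$L=B-s>0$. The bound $E(B)\le L(\eps^{-2}+4)$ shows that $Uf$ locally equals
$\int_0^RT_rf\,dr$ for some $R$, so $Uf$ is continuous. Now fix $s$ and take
$|x|$ so large that $s+\mathbb Z$ misses $(0,4\eps]$. Before time
$\sigma\wedge\eps^{-1}$ the clock lies in $s+\mathbb Z+[0,\eps]$. It therefore
avoids $(\eps,4\eps)$, and no Poisson point is discarded. Let $\tau$ be the
$\lceil L\rceil$-th Poisson point. If $\tau<\eps^{-1}$, then
$E(B)\wedge\sigma\le\tau$. Otherwise
$E(B)\wedge\sigma\le L\eps^{-2}\le L\tau^2$. In both cases
\[
E(B)\le\zeta:=\tau+L\tau^2+4L ,
\]
and $\zeta$ is integrable, with a law that does not depend on $x$. For large
$|x|$, then, $Uf(x,s)$ is within $\|f\|_\infty\ex[(\zeta-R)^+]$ of the function
$\int_0^RT_rf(x,s)\,dr$, which vanishes at infinity. Letting $R\to\infty$
proves that $Uf(\cdot,s)\in C_0(\R)$.

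Finally, let $a<0<b$ and start the process at $(x,2\eps)$. Before time
$\sigma\wedge\eps^{-1}$ the clock cannot jump and stays below $3\eps$. So on
the event $\{\sigma<\eps^{-1}\}$, which has probability $1-e^{-1}$, we have
$X_t\in[0,1]$ for all $t>3\eps$. Choose $h\ge0$ in $C_c(S)$ with $h=1$ on
$[0,1]\times[0,b/2]$. Then
\[
\liminf_{x\to\infty}Ph\bigl(x,2\eps(x)\bigr)\ge(1-e^{-1})\,b/2>0 ,
\]
so $Ph\notin C_0(S)$. The hypothesis on $U$ in Theorem~\ref{th:backward} thus
cannot simply be dropped. Theorem~\ref{th:forward} and equation
\eqref{eq:mild} apply to this process unchanged.

\begin{thebibliography}{99}

\bibitem[Ascione et~al.(2024)]{ASTT24}
G.~Ascione, E.~Scalas, B.~Toaldo, and L.~Torricelli.
Time-changed Markov processes and space-time coupled non-local equations.
arXiv:2412.14956, 2024.

\bibitem[Baeumer and Meerschaert(2001)]{BM01}
B.~Baeumer and M.~M. Meerschaert.
Stochastic solutions for fractional Cauchy problems.
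\emph{Fract. Calc. Appl. Anal.}, 4:481--500, 2001.

\bibitem[Baeumer and Straka(2017)]{BS17}
B.~Baeumer and P.~Straka.
Fokker--Planck and Kolmogorov backward equations for continuous time random
walk scaling limits.
\emph{Proc. Amer. Math. Soc.}, 145(1):399--412, 2017. arXiv:1501.00533.

\bibitem[Becker-Kern et~al.(2004)]{BMS04}
P.~Becker-Kern, M.~M. Meerschaert, and H.-P. Scheffler.
Limit theorems for coupled continuous time random walks.
\emph{Ann. Probab.}, 32:730--756, 2004.

\bibitem[Bio\v{c}i\'c and Toaldo(2025)]{BT25}
I.~Bio\v{c}i\'c and B.~Toaldo.
Harmonic problems arising from continuous time random walks limit processes.
arXiv:2505.14550, 2025.

\bibitem[Bio\v{c}i\'c and Toaldo(2026)]{BT26}
I.~Bio\v{c}i\'c and B.~Toaldo.
Modelling anomalous diffusion: the role of CTRWs and non-local dynamics.
arXiv:2607.27150, 2026.

\bibitem[Ethier and Kurtz(1986)]{EK86}
S.~N. Ethier and T.~G. Kurtz.
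\emph{Markov Processes: Characterization and Convergence}.
Wiley, New York, 1986.

\bibitem[Henry et~al.(2010)]{HLS10}
B.~I. Henry, T.~A.~M. Langlands, and P.~Straka.
Fractional Fokker--Planck equations for subdiffusion with space- and
time-dependent forces.
\emph{Phys. Rev. Lett.}, 105:170602, 2010.

\bibitem[Kolokoltsov(2009)]{Kol09}
V.~N. Kolokoltsov.
Generalized continuous-time random walks, subordination by hitting times, and
fractional dynamics.
\emph{Theory Probab. Appl.}, 53:594--609, 2009. arXiv:0706.1928.

\bibitem[Meerschaert and Straka(2014)]{MS14}
M.~M. Meerschaert and P.~Straka.
Semi-Markov approach to continuous time random walk limit processes.
\emph{Ann. Probab.}, 42(4):1699--1723, 2014.

\bibitem[Metzler and Klafter(2000)]{MK00}
R.~Metzler and J.~Klafter.
The random walk's guide to anomalous diffusion: a fractional dynamics approach.
\emph{Phys. Rep.}, 339:1--77, 2000.

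\bibitem[Nane and Ni(2015)]{NN16}
E.~Nane and Y.~Ni.
Stochastic solution of fractional Fokker--Planck equations with
space-time-dependent coefficients.
arXiv:1510.02113, 2015.

\bibitem[Rao(1969)]{Rao69}
K.~M. Rao.
On decomposition theorems of Meyer.
\emph{Math. Scand.}, 24:66--78, 1969.

\bibitem[Schilling(1998)]{Sch98}
R.~L. Schilling.
Conservativeness and extensions of Feller semigroups.
\emph{Positivity}, 2:239--256, 1998.

\bibitem[Straka and Henry(2011)]{SH11}
P.~Straka and B.~I. Henry.
Lagging and leading coupled continuous time random walks, renewal times and
their joint limits.
\emph{Stochastic Process. Appl.}, 121:324--336, 2011.

\end{thebibliography}

\end{document}
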